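# A short proof of the Chang–Duh theorem on strong edge-colourings of planar graphs of large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Duh proved that a planar graph with $\sigma\ge\max\{5,\Delta+2\}$ and girth at least $5\sigma+16$ has strong chromatic index $\sigma$, where $\sigma$ is the maximum of $\deg u+\deg v-1$ over all edges $uv$. We give a short, self-contained proof. Its colouring part consists of one sequence of seven triples and one pigeonhole argument. A brief supplement recovers their sharper girth bound as well.

## 1. Introduction

Graphs are finite and simple. An edge-colouring is *strong* if every colour class is an induced matching. The *strong chromatic index* $\chi'_s(G)$ is the least number of colours in such a colouring. Let $\Delta(G)$ be the maximum degree, and put
$$\sigma(G)=\max_{uv\in E(G)}(\deg u+\deg v-1).$$
For any edge $uv$, the edges incident with $u$ or $v$ need distinct colours, so $\chi'_s(G)\ge\sigma(G)$.

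**Theorem 1** (Chang and Duh [2, Theorem 11]). *Let $G$ be a planar graph with $\sigma=\sigma(G)\ge5$ and $\sigma\ge\Delta(G)+2$. If $G$ has girth at least $5\sigma+16$, then $\chi'_s(G)=\sigma$.*

**Theorem 2** (Chang and Duh [2, Theorem 20]). *In Theorem 1 it suffices that the girth be at least $41$ if $\sigma=5$, at least $36$ if $\sigma=6$, and at least $5\sigma+1$ if $\sigma\ge7$.*

### Previous work

For planar graphs, the bound $\chi'_s\le2\Delta-1$ was proved by Borodin and Ivanova [1] for $\Delta\ge3$ and girth at least $40\lfloor\Delta/2\rfloor+1$. For $\Delta\ge4$, Chang, Montassier, Pêcher and Raspaud [3] proved it for girth at least $10\Delta+46$, and Wang and Zhao [7] for girth at least $10\Delta-4$. With computer assistance, DeOrsey et al. [4] obtained girth $30$ for $\Delta=3$ and girth $28$ for $\Delta=4$.

For general $\sigma$, Theorem 2 is the best result I know, and [2] contains the only proof of Theorem 1 that I know. That proof extends precolourings of caterpillars. It uses a cut-edge lemma, three monotonicity lemmas, an induction step with four cases and further subcases, and a table of eleven colourings for the base case. Theorem 2 takes three more tables, with 38 rows in all.

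### What is new

The contribution is the proof; the girth bounds are those of [2].

- **The base case is one formula** (Lemma 3). After a suitable pairing of the colours, a single sequence handles all boundary conditions. This replaces the table.
- **The induction step is one pigeonhole argument** (Lemma 4). There are always two possible first moves, and at most one is bad. This replaces the four cases.
- **No auxiliary reductions are needed.** We give each vertex a set of colours whose size is fixed in advance. Pendant edges, the cut-edge lemma and the three monotonicity lemmas then disappear.

Sections 2 and 3 prove Theorem 1, assuming only Euler's formula and basic facts about faces. Section 4 is needed only for Theorem 2, and replaces the 38 further rows by four short sequences.

Three ideas are borrowed. Reducing a long path of vertices of degree two is the strategy of [1, 2, 3, 7], and Lemma 5, which finds the path, is due to Nešetřil, Raspaud and Sopena [6]. Encoding a strong colouring by sets at the vertices is the odd-graph method of [3, 7] (see also [5]), used here with sets of varying size; such labellings also appear in [8]. Inducting on the number of colours, by reserving one colour for non-adjacent vertices of large degree, is the idea of Chang and Duh [2].

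## 2. Chains of colour sets

Let $K$ be a set of $k$ colours. Two subsets of $K$ are *linked* if they have exactly one colour in common, called their *link*. A *chain* is a sequence of subsets of $K$ in which consecutive sets are linked and consecutive links are different. We write $013$ for $\{0,1,3\}$, and $X-\gamma$ for $X\setminus\{\gamma\}$, whether or not $\gamma\in X$. We use the following fact repeatedly.

> $(*)$ If $a\in A\subseteq K$ and $1\le d\le k+1-|A|$, then some $d$-set is linked to $A$ by $a$.

Indeed, take $a$ together with any $d-1$ colours outside $A$.

Call a sequence of integers $d_1,\dots,d_\ell$ *$k$-admissible* if every term is at least $3$ and any two consecutive terms have sum at most $k+1$. Consider the following statement.

> $P(k,\ell)$: Let $d_1,\dots,d_\ell$ be $k$-admissible, let $A,B\subseteq K$ have sizes $d_1,d_\ell$, and let $\alpha,\beta$ be any colours, not necessarily in $K$. Then there is a chain $A=C_1,\dots,C_\ell=B$ with $|C_i|=d_i$ whose first link is not $\alpha$ and whose last link is not $\beta$.

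The next two lemmas show that $P(k,k+3)$ holds for all $k\ge5$.

**Lemma 3.** *Let $k=5$ and let $A,B\subseteq K$ be triples. Unless $A\cap B=\{\alpha\}=\{\beta\}$, there is a chain of seven triples from $A$ to $B$ whose first link is not $\alpha$ and whose last link is not $\beta$. Consequently $P(5,8)$ holds.*

*Proof.* The set $A\cap B$ is nonempty, so it contains a colour other than $\alpha$ or a colour other than $\beta$. By the symmetry between the two ends we may assume the former. Call this colour $0$.

There are three ways to split the other four colours into two pairs. Choose one in which neither $A-0$ nor $B-0$ is one of the pairs. Then each of $A$ and $B$ contains exactly one colour from each pair. Write $B=0pq$ with $p\ne\beta$. Name the pair containing $p$ as $\{1,2\}$ and the other as $\{3,4\}=\{q,r\}$, in such a way that $A=013$. Then
$$013,\quad 024,\quad 134,\quad 012,\quad 034,\quad 12r,\quad 0pq$$
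is a chain with links $0,4,1,0,r,p$, as required.

In $P(5,8)$, admissibility forces every $d_i$ to be $3$. Choose $a\in A\setminus\{\alpha,\beta\}$ and, by $(*)$, a triple $C$ linked to $A$ by $a$. Since $a\ne\beta$, there is a chain of seven triples from $C$ to $B$ whose first link is not $a$ and whose last link is not $\beta$. Put $A$ in front of it. ∎

**Lemma 4.** *If $k\ge6$ and $\ell\ge3$, then $P(k-1,\ell-1)$ implies $P(k,\ell)$.*

*Proof.* Let $h_i=\lfloor k/2\rfloor$ if $\ell-i$ is even and $h_i=\lceil k/2\rceil$ otherwise, so that $h_i+h_{i+1}=k$. Call the index $i$ *large* if $d_i>h_i$, and *small* otherwise. Since $d_i+d_{i+1}\le k+1$, no two consecutive indices are large.

Put $d'_i=d_i-1$ for large $i$ and $d'_i=d_i$ for small $i$. Then $d'_i\ge3$, because $h_i\ge3$. Also $d'_i+d'_{i+1}\le k$, because either one of the two terms was lowered or both indices are small. So the new sequence is $(k-1)$-admissible.

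Let $M=B$ if $\ell$ is large, and $M=K\setminus B$ if $\ell$ is small. Either way $|M|\ge\lceil k/2\rceil$. As $|A-\alpha|\ge2$, fact $(*)$ gives two different $d_2$-sets linked to $A$ by colours other than $\alpha$. Let $C$ be one that is different from $M$, and let $a$ be its link with $A$.

- If $2$ is large, then $|C|+|M|>k$, so we can pick $\gamma\in M\cap C$.
- If $2$ is small, then $|C|\le|M|$ and $C\ne M$, so we can pick $\gamma\in M\setminus C$.

Now $|C-\gamma|=d'_2$ and $|B-\gamma|=d'_\ell$. By $P(k-1,\ell-1)$ there is a chain in $K-\gamma$ from $C-\gamma$ to $B-\gamma$, with sizes $d'_2,\dots,d'_\ell$, whose first link is not $a$ and whose last link is not $\beta$. Add $\gamma$ to the sets with large index. No two of these are consecutive, so we get a chain from $C$ to $B$ with the same links and with sizes $d_2,\dots,d_\ell$. Put $A$ in front of it. ∎

## 3. Proof of Theorem 1

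**Lemma 5** ([6]). *A nonempty planar graph with minimum degree at least $2$ and girth greater than $5\ell$ contains a path of $\ell$ vertices, all of degree $2$.*

*Proof.* Suppose not. Then any $\ell$ consecutive vertices of a cycle include one of degree at least $3$, so every cycle has at least six such vertices. Embed the graph in the plane, with $n$ vertices, $m$ edges and $f$ faces. The graph is not a forest, so the boundary of every face contains a cycle. A vertex $v$ lies on at most $\deg v$ faces. Hence
$$6f\le\sum_{v:\ \deg v\ge3}\deg v\le3\sum_v(\deg v-2)=6(m-n).$$
This contradicts $n-m+f\ge2$, which follows from Euler's formula. ∎

**Proposition 6.** *Let $k\ge5$ and $\ell\ge3$, and suppose that $P(k,\ell)$ holds. If $G$ is planar with girth greater than $5\ell$, $\sigma(G)\le k$ and $\Delta(G)\le k-2$, then $\chi'_s(G)\le k$.*

*Proof.* Put $d(v)=\max\{3,\deg_G v\}$, so that $3\le d(v)\le k-2$. Every edge $uv$ satisfies $d(u)+d(v)\le k+1$. This is clear if one term is $3$, and otherwise it follows from $\sigma(G)\le k$.

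A *labelling* of a subgraph $H$ of $G$ assigns to each vertex $v$ of $H$ a set $C(v)\subseteq K$ of size $d(v)$, so that adjacent vertices have linked sets and the links form a proper edge-colouring of $H$. This edge-colouring is automatically strong. Indeed, if two edges of the same colour were joined by an edge $uv$, that colour would lie in $C(u)\cap C(v)$. It would then be the colour of $uv$, contradicting properness.

We show by induction on $|V(H)|$ that every subgraph $H$ has a labelling. The empty graph is trivial.

Suppose that some vertex $v$ has degree at most $1$ in $H$. Label $H-v$. If $v$ is isolated, give it any $d(v)$-set. If $v$ has a neighbour $u$, then $u$ has fewer than $d(u)$ edges in $H-v$, so some $a\in C(u)$ appears on none of them. By $(*)$, choose $C(v)$ linked to $C(u)$ by $a$.

Otherwise Lemma 5 gives a path $x_1\dots x_\ell$ of vertices of degree $2$ in $H$. Label $H-\{x_2,\dots,x_{\ell-1}\}$. In this graph $x_1$ and $x_\ell$ have one edge each, of colours $\alpha$ and $\beta$, say. Apply $P(k,\ell)$ with $d_i=d(x_i)$, $A=C(x_1)$ and $B=C(x_\ell)$. Setting $C(x_i)=C_i$ extends the labelling to $H$. ∎

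By Lemmas 3 and 4, $P(\sigma,\sigma+3)$ holds for every $\sigma\ge5$. Since $5\sigma+16>5(\sigma+3)$, Proposition 6 gives $\chi'_s(G)\le\sigma$ for the graph $G$ in Theorem 1. The reverse inequality always holds, so **Theorem 1 is proved.** ∎

## 4. The sharper bound

We prove $P(6,7)$ and $P(7,7)$. Lemma 4 then gives $P(k,k)$ for all $k\ge7$. Together with $P(5,8)$ and Proposition 6, these statements yield Theorem 2.

Let $k\in\{6,7\}$ and $\ell=7$. Define large indices and the $(k-1)$-admissible sequence $d'_1,\dots,d'_7$ as in Lemma 4. Here $h_1=h_7=3$. For $X\in\{A,B\}$, put $X^*=X$ if $|X|\ge4$, and $X^*=K\setminus X$ if $|X|=3$.

If $\gamma\in A^*\cap B^*$, then $|A-\gamma|=d'_1$ and $|B-\gamma|=d'_7$. It then suffices to solve the problem in $K-\gamma$, with ends $A-\gamma$ and $B-\gamma$, sizes $d'_i$ and the same $\alpha,\beta$. As before, we finish by adding $\gamma$ to the sets with large index.

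For $k=7$, the sets $A^*$ and $B^*$ have at least four colours each, so they meet. Thus $P(6,7)$ implies $P(7,7)$.

Now let $k=6$. Every $d_i$ is $3$ or $4$, and no two consecutive terms are $4$. Suppose that some $c\in A\cap B$ differs from at least one of $\alpha,\beta$. The sets $A^*-c$ and $B^*-c$ are triples in the $5$-set $K-c$, so they share a colour $\gamma$. The triples $A-\gamma$ and $B-\gamma$ both contain $c$, so Lemma 3 solves the problem in $K-\gamma$.

Two situations remain. In both, we may shrink a $4$-set of a chain to a triple by deleting a colour that is not one of its links.

**(a) $A\cap B=\{\alpha\}=\{\beta\}$.** Here $d_1+d_7\le7$, so the indices with $d_i=4$ are non-consecutive even modulo $7$. They therefore lie in a rotation of $\{1,3,5\}$. The sequence
$$1256,\quad134,\quad2356,\quad124,\quad1356,\quad246,\quad345$$
is a chain even when read cyclically, with links $1,3,2,1,6,4,5$. Rotate it and shrink sets to obtain a cyclic chain with sizes $d_1,\dots,d_7$. Its first and last sets share exactly one colour, so we can rename the colours to make these sets $A$ and $B$. The closing link is then $\alpha=\beta$, and it differs from the first and last links, as required.

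**(b) $A\cap B=\varnothing$.** Here $d_1=d_7=3$. Up to reversal, the indices with $d_i=4$ lie in $\{2,4,6\}$, $\{2,5\}$ or $\{3,5\}$. Take the corresponding chain:
$$
\begin{array}{ll}
123,\ 1456,\ 234,\ 1256,\ 345,\ 1236,\ 456 &\quad(\text{links }1,4,2,5,3,6),\\
123,\ 1456,\ 234,\ 256,\ 1345,\ 236,\ 456 &\quad(\text{links }1,4,2,5,3,6),\\
123,\ 145,\ 2346,\ 125,\ 1346,\ 235,\ 456 &\quad(\text{links }1,4,2,1,3,5).
\end{array}
$$
Shrink sets as needed. Then rename the colours so that $123$ becomes $A$ and $456$ becomes $B$, sending the first link into $A-\alpha$ and the last link into $B-\beta$.

This proves $P(6,7)$, and hence Theorem 2. ∎

## References

1. O. V. Borodin and A. O. Ivanova, Precise upper bound for the strong edge chromatic number of sparse planar graphs, *Discuss. Math. Graph Theory* 33 (2013), 759–770.
2. G. J. Chang and G.-H. Duh, On the precise value of the strong chromatic index of a planar graph with a large girth, arXiv:1508.03052. Theorem numbers refer to the version dated September 24, 2015.
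3. G. J. Chang, M. Montassier, A. Pêcher and A. Raspaud, Strong chromatic index of planar graphs with large girth, *Discuss. Math. Graph Theory* 34 (2014), 723–733.
4. P. DeOrsey et al., On the strong chromatic index of sparse graphs, *Electron. J. Combin.* 25(3) (2018), P3.18; arXiv:1508.03515.
5. B. Lužar, E. Máčajová, M. Škoviera and R. Soták, Strong edge colorings of graphs and the covers of Kneser graphs, arXiv:2101.04768.
6. J. Nešetřil, A. Raspaud and E. Sopena, Colorings and girth of oriented planar graphs, *Discrete Math.* 165/166 (1997), 519–530.
7. T. Wang and X. Zhao, Odd graph and its applications to the strong edge coloring, arXiv:1412.8358.
8. B. Yao and F. Ma, Graph set-colorings and hypergraphs in topological coding, arXiv:2201.13354.
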